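\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\MA{{\mathbb{A}}}
\def\MB{{\mathbb{B}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Basis}{Basis}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Ev}{Ev}

\title{Rings elementarily equivalent to a free Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the first-order classification problem for free Lie algebras of finite rank over integral domains, and we determine when two free Lie algebras of arbitrary ranks are elementarily equivalent. Both results come from a first-order coding of the finite subsets of the algebra, which also answers a question of Kharlampovich and Myasnikov.
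\end{abstract}

\noindent\emph{MSC 2020:} 17B01 (03C60, 03D35).

\noindent\emph{Keywords:} free Lie algebra, first-order equivalence, bi-interpretability.

\tableofcontents

\section{Introduction}

In this paper we study a non-abelian free Lie algebra $L$ over an arbitrary integral domain $R$, viewed as a ring. We begin by showing that one formula, the same for all $R$ and all ranks, codes the finite subsets of $L$. So first-order logic in $L$ has the strength of weak second-order logic, and $L$ is rich in the sense of \cite{KMS} (Theorem \ref{th:rich}). For finite rank we deduce that the bases of $L$ are definable without parameters, and that $L$ is regularly bi-interpretable with the list superstructure $S(R)$, which expresses the weak second-order logic of $R$ (Theorems \ref{th:bases} and \ref{th:bi}). This solves the classification problem. Two free Lie algebras are elementarily equivalent exactly when their coefficient rings have the same weak second-order theory and their ranks are equal or both infinite (Theorem \ref{th:equiv}). In finite rank, the rings elementarily equivalent to $L$ are the non-standard free Lie algebras built from the models of the theory of $S(R)$ (Theorem \ref{th:models}). Moreover, a single sentence singles out the non-abelian free algebras among all finitely generated Lie algebras (Theorem \ref{th:sentence}).

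Questions about the elementary theory of $L$ go back to Mal'cev's school; see \cite{KMLie} for the history. Lavrov interpreted $R$ in $L$. Baudisch \cite{Bau} proved that the theory of $L$ is unstable and asked whether it is undecidable and has the independence property; decidability is also raised in \cite{BK}. Kharlampovich and Myasnikov \cite{KMLie} answered these questions in characteristic zero. They asked whether the weak second-order theory of $R$ is interpretable in $L$, and proposed to study elementary equivalence of free Lie algebras as they had done for free associative algebras in \cite{KMAss}. The closest result known to us is their later theorem \cite{KMEq} that systems of equations are undecidable in rank at least three over a field. Its proof interprets a polynomial ring in $L$. Combined with the results on polynomial rings in \cite{Bauval,KMAss}, this interprets the weak second-order theory of the field in those ranks, with parameters. Our theorems need more, namely quantification over finite subsets of $L$ itself.

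The plan of the proof is taken from the work of Kharlampovich and Miasnikov on free metabelian groups \cite{KMMet}. They define the action of a polynomial ring on the commutant, use it to define normal forms, recognize the bases by uniqueness of normal forms, and obtain all models from a regular bi-interpretation. In a metabelian group a normal form has boundedly many polynomial coordinates. In $L$ it does not, and we need a new step. We define the action of $R[t]$ through an operator $\ad a$, and show that an element $u$ can be recovered from the residues of two commutators $[c,[b,u]]$ and $[b,[c,u]]$ modulo \emph{any} non-constant polynomial in $\ad a$. The Chinese remainder theorem then stores arbitrarily many elements in two, as in G\"odel's $\beta$-function.

\section{Interpretability and list superstructures}

We recall the notions that we need; see \cite{DM} for details. Structures may have finitely many sorts. A set is \emph{absolutely definable} if it is defined by a formula without parameters.

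A \emph{code} $\Gamma$ is a family of formulas without parameters that define in a structure $\MB$, for each sort of another language, a set of tuples and an equivalence relation on it, together with the operations and relations of that language on the quotients. The resulting structure is denoted by $\Gamma(\MB)$. If $\Gamma(\MB)\cong\MA$, then $\MA$ is \emph{absolutely interpretable} in $\MB$. Every formula about $\Gamma(\MB)$ translates effectively into a formula about $\MB$. In particular, if $\MB_1\equiv\MB$, then $\Gamma(\MB_1)$ is defined and $\Gamma(\MB_1)\equiv\Gamma(\MB)$.

\begin{definition}\label{de:bi}
Let $\MA\cong\Gamma(\MB)$ and $\MB\cong\Delta(\MA)$. We say that $\MA$ and $\MB$ are \emph{regularly bi-interpretable} by $\Gamma,\Delta$ if
\begin{enumerate}
\item[1)] there is a formula that defines an isomorphism $\Gamma(\Delta(\MA))\to\MA$ for every value of its parameters in some non-empty absolutely definable set;
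\item[2)] the same holds in $\MB$ for an isomorphism $\Delta(\Gamma(\MB))\to\MB$.
\end{enumerate}
\end{definition}

This is a special case of the notion in \cite{DM,KMMet}, where the codes may have parameters too.

\begin{theorem}[\cite{DM}]\label{th:DM}
Let $\MA$ and $\MB$ be regularly bi-interpretable by $\Gamma,\Delta$. Up to isomorphism, the structures elementarily equivalent to $\MA$ are the structures $\Gamma(\widetilde\MB)$ with $\widetilde\MB\equiv\MB$. Two of them are isomorphic if and only if the corresponding structures $\widetilde\MB$ are.
\end{theorem}

\begin{proof}
Conditions 1) and 2) are expressed by sentences. Hence $\widetilde\MA\cong\Gamma(\Delta(\widetilde\MA))$ for all $\widetilde\MA\equiv\MA$, and $\widetilde\MB\cong\Delta(\Gamma(\widetilde\MB))$ for all $\widetilde\MB\equiv\MB$.
\end{proof}

Let $\MA$ be a structure with universe $A$. Its \emph{list superstructure} $S(\MA)$ has three sorts: the structure $\MA$, the set of finite sequences (\emph{lists}) of elements of $A$, and the arithmetic $\langle\N;+,\cdot,<,0,1\rangle$. The language also contains the length of a list and the relation ``the $i$th entry of $s$ is $u$''. As in \cite{KMAss,KMS}, the theory of $S(\MA)$ is the \emph{weak second-order theory} of $\MA$. We write $\MA_1\equiv_w\MA_2$ if $S(\MA_1)\equiv S(\MA_2)$.

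We use three standard properties of $S(\MA)$. First, computable functions and relations on $\N$ are definable. Second, a function given by recursion on $\N$ from definable operations is definable, since one can quantify over the list of its earlier values. Third, one can quantify over finite sequences of tuples from any sorts. For example, a sequence of lists is coded by a number that records their lengths and by one list that has the $j$th entry of the $i$th list in position $2^i3^j$.

We say that a formula $\chi(\bar u;\bar w)$, where $|\bar u|=k$, \emph{codes the finite subsets} of $A^k$ if the sets $\{\bar u\mid\MA\models\chi(\bar u;\bar w)\}$, as $\bar w$ ranges over all tuples, are exactly the finite subsets of $A^k$. The next two lemmas are routine, but we need their uniformity. The first rests on the usual definition of finite sets by induction.

\begin{lemma}\label{le:parameters}
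For every formula $\chi(\bar u;\bar w,\bar p)$ there is a formula $\chi^0(\bar u;\bar w,\bar p)$ with the following property. If, in a structure $\MA$, the formula $\chi$ codes the finite subsets of $A^k$ for some fixed value of $\bar p$, then $\chi^0$ codes them with both $\bar w$ and $\bar p$ varying.
\end{lemma}

\begin{proof}
Let $E_{\bar w,\bar p}$ be the set defined by $\chi$, and let $\mathcal E_{\bar p}$ be the family of these sets for a fixed $\bar p$. Call $\bar p$ \emph{inductive} if $\mathcal E_{\bar p}$ contains the empty set and is closed under adjoining one tuple. This is a first-order condition. Each inductive family contains all finite sets, and by assumption one of them contains nothing else. So a set is finite if and only if it belongs to every inductive family. Let $\chi^0$ say that $\bar u\in E_{\bar w,\bar p}$ and that $E_{\bar w,\bar p}\in\mathcal E_{\bar q}$ for every inductive $\bar q$.
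\end{proof}

\begin{lemma}\label{le:lists}
Let $\MA$ be infinite, and suppose that formulas without parameters code the finite subsets of $A$, $A^2$ and $A^3$. Then $S(\MA)$ is absolutely interpretable in $\MA$, with the first sort interpreted by $\MA$ itself. The code depends only on the three formulas.
\end{lemma}

\begin{proof}
Represent a number by any finite subset of $A$ of that size. Equality and order are expressed by finite bijections and injections, and addition by disjoint unions. Multiplication is expressed by bijections $E_1\times E_2\to E_3$, which are finite subsets of $A^3$. Represent a list by a finite set $E\subseteq A$, a linear order on $E$, and a map $g\colon E\to A$. Its length is $|E|$, and its $i$th entry is $g(e)$, where $e$ has exactly $i-1$ predecessors. Two representatives are equivalent if they have the same length and the same entries.
\end{proof}

\section{Bi-interpretation of a free Lie algebra with $S(R)$}

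It was shown in \cite{KMLie} that $R$ is absolutely interpretable in a non-abelian free Lie $R$-algebra, and that arithmetic is too when $R$ has characteristic zero. In this section we interpret the whole list superstructure of the algebra, in every characteristic.

From now on $R$ is a commutative integral domain with identity and $K$ is its field of fractions. We write $L(X,R)$ for the free Lie $R$-algebra on $X$, and $L(n,R)$ if $|X|=n$. A \emph{basis} means a free generating set. Lie algebras are considered in the language of rings, with the bracket as multiplication; there are no symbols for scalars. The letter $L$ always denotes an algebra $L(X,R)$ with $|X|\geq2$, and $x_1,x_2,\ldots$ are distinct elements of $X$.

\subsection{Preliminaries for free Lie algebras}

Let $\Lambda=L(Y,R)$. We use the following facts from \cite[Chapter II, \S\S2--3]{Bou}. The algebra $\Lambda$ is isomorphic to $R\otimes L(Y,\Z)$ and is a free $R$-module. It embeds in the free associative algebra $R\langle Y\rangle$ and is graded by the degree in each letter. By Lazard's elimination theorem, for $y\in Y$ one has $\Lambda=Ry\oplus N$, where $N$ is a free Lie $R$-algebra with basis
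\[
\{(\ad y)^i z\mid i\geq0,\ z\in Y\smallsetminus\{y\}\}.
\]
Here $(\ad y)v=[y,v]$.

For $Z\subseteq Y$ let $\langle Z\rangle$ be the subalgebra generated by $Z$. Let $I_Z$ be the sum of the homogeneous components that involve some letter outside $Z$. Then
\[
\Lambda=\langle Z\rangle\oplus I_Z,\qquad \langle Z_1\rangle\cap\langle Z_2\rangle=\langle Z_1\cap Z_2\rangle,\qquad \langle y\rangle=Ry.
\]
The identity $[[u_1,u_2],v]=[u_1,[u_2,v]]-[u_2,[u_1,v]]$ gives, by induction on the length of a monomial,
\begin{equation}\label{eq:width}
[u,\Lambda]\subseteq\sum_{z\in Z}[z,\Lambda]\qquad\text{for all }u\in\langle Z\rangle .
\end{equation}

The next lemma is used throughout. The equation $[z_1,v_1]+[z_2,v_2]=0$, which is its basic case, was studied by Remeslennikov and St\"ohr \cite{RS}.

\begin{lemma}\label{le:prefix}
Let $Z=\{z_1,\ldots,z_k\}$ consist of $k$ distinct elements of $Y$, and let $f_1,\ldots,f_k\in R[t]$ have positive degrees. If $v_1,\ldots,v_k\in\Lambda$ and
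\[
f_1(\ad z_1)v_1+\ldots+f_k(\ad z_k)v_k=0,
\]
then $v_1,\ldots,v_k\in\langle Z\rangle$.
\end{lemma}

\begin{proof}
The operators $\ad z_j$ preserve $\langle Z\rangle$ and $I_Z$. So we may assume that all $v_j$ lie in $I_Z$, and we must show that they are zero.

We work in $R\langle Y\rangle$. If a word contains a letter outside $Z$, its \emph{depth} is the number of letters preceding the first such letter. For $0\neq v\in I_Z$ let $\dep(v)$ be the largest depth of a word occurring in $v$, and let $v^+$ be the sum of the terms of that depth. Multiplication by $z\in Z$ on the left raises the depth of a word by one, and multiplication on the right does not change it. Hence, if $f$ has degree $m$ and leading coefficient $r$, then
\[
f(\ad z)v=rz^mv^++(\text{terms of depth less than }\dep(v)+m),
\]
and $rz^mv^+\neq0$.

Suppose that some $v_j$ is non-zero, and consider those non-zero $v_j$ for which $\dep(v_j)+\deg f_j$ is largest. Since $\deg f_j>0$, all terms of this depth in $f_j(\ad z_j)v_j$ begin with $z_j$. The letters $z_j$ are distinct, so these terms do not cancel, a contradiction.
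\end{proof}

For $k=1$ the lemma shows that the centralizer of $y\in Y$ is $Ry$. In particular, two distinct elements of $Y$ have zero common centralizer.

\begin{cor}\label{co:subalgebra}
Let $y_1,y_2,y_3,y_4\in Y$ be distinct. An element $u$ belongs to $\langle y_1,y_2\rangle$ if and only if both $[u,y_3]$ and $[u,y_4]$ belong to $[y_1,\Lambda]+[y_2,\Lambda]$.
\end{cor}

\begin{proof}
The condition is necessary by \eqref{eq:width}. If it holds, then by Lemma \ref{le:prefix} the element $u$ lies in $\langle y_1,y_2,y_3\rangle\cap\langle y_1,y_2,y_4\rangle=\langle y_1,y_2\rangle$.
\end{proof}

Our formulas need four free generators. In ranks two and three we find them in the commutant $L'=[L,L]$.

\begin{lemma}\label{le:commutant}
Let $X=\{x_1,\ldots,x_n\}$. Then $L'=[x_1,L]+\ldots+[x_n,L]$, and $L'$ is a free Lie $R$-algebra with a basis that contains all the elements $(\ad x_1)^ix_2$, $i\geq1$.
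\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:width}. For the second, eliminate $x_1,\ldots,x_n$ in turn. After $j$ steps we have a free Lie algebra $N_j$ with $L=Rx_1\oplus\ldots\oplus Rx_j\oplus N_j$. Its basis consists of $x_{j+1},\ldots,x_n$ and of elements of $L'$, among them all $(\ad x_1)^ix_2$ with $i\geq 1$. Thus $N_n\subseteq L'$, and the direct decomposition forces $N_n=L'$.
\end{proof}

\subsection{Normal forms of elements}\label{se:forms}

For $n\geq2$ let $h_1,h_2,\ldots$ be the standard bracketings of the Lyndon words in $x_1,\ldots,x_n$, ordered by length and then lexicographically. They form a $\Z$-module basis of $L(n,\Z)$ (see \cite[Chapters 4 and 5]{Reu}), and hence an $R$-module basis of $L(n,R)$. We have $h_i=x_i$ for $i\leq n$, and
\begin{equation}\label{eq:recursion}
h_i=[h_{\lambda(i)},h_{\rho(i)}],\qquad \lambda(i),\rho(i)<i,
\end{equation}
for $i>n$. Write $[h_i,h_j]=\sum_k\gamma_{ij}^kh_k$ with $\gamma_{ij}^k\in\Z$. The numbers $\lambda(i)$, $\rho(i)$, $\gamma_{ij}^k$ and the length $|h_i|$ are computable from $n$ and the indices.

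Call a list $(r_1,\ldots,r_m)$ of elements of $R$ \emph{reduced} if $m=0$ or $r_m\neq0$. Each element of $L(n,R)$ has a unique \emph{normal form} $\sum_{i\leq m}r_ih_i$ with a reduced list of coordinates. Addition is coordinatewise, and
\begin{equation}\label{eq:bracket}
\Bigl[\sum_ir_ih_i,\sum_js_jh_j\Bigr]=\sum_k\Bigl(\sum_{i,j}\gamma_{ij}^kr_is_j\Bigr)h_k.
\end{equation}

\begin{prop}\label{pr:Gamma}
For each $n\in\{2,3,\ldots\}\cup\{\omega\}$ there is a code $\Gamma_n$ such that $\Gamma_n(S(R))\cong L(n,R)$ for every $R$.
\end{prop}

\begin{proof}
Take the set of reduced lists as the universe. The image in $R$ of an integer and the sum of a list are defined by recursion. So coordinatewise addition and the operation \eqref{eq:bracket} are definable in $S(R)$, by formulas that do not depend on $R$. For $n=\omega$ use any computable enumeration without repetitions of the Lyndon words in $x_1,x_2,\ldots$; the structure constants are again computable.
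\end{proof}

\subsection{$R$ is absolutely interpretable in $L$}\label{se:scalars}

The result of this subsection is from \cite{KMLie}. We give a proof with formulas that we can later apply to other Lie rings.

Call a quadruple $(p,q,p',q')$ of elements of a Lie ring $B$ a \emph{scalar} if the following two conditions hold. For every $v\in B$ there is exactly one element $\theta(v)$ with
\[
[\theta(v),p]=[v,p'],\qquad[\theta(v),q]=[v,q'];
\]
and the map $\theta$ is additive and satisfies $\theta([v,w])=[\theta(v),w]$ for all $v,w$. Two scalars are \emph{equivalent} if they give the same map. These conditions are first-order, and so are the statements that one scalar is the sum or the composition of two others.

If $B$ is an algebra over a commutative ring $C$, and $p,q$ have zero common centralizer, then multiplication by $r\in C$ is given by the scalar $(p,q,rp,rq)$.

\begin{lemma}\label{le:scalars}
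The maps given by the scalars of $L$ are exactly the multiplications by elements of $R$. Hence $R$ and its action on $L$ are absolutely interpretable in $L$, by formulas that do not depend on $X$ or $R$.
\end{lemma}

\begin{proof}
Every multiplication is given by a scalar with $p=x_1$, $q=x_2$. Conversely, let $\theta$ be given by a scalar. By anticommutativity, $[\theta(v),w]=[v,\theta(w)]$. Since $[\theta(x_i),x_i]=\theta(0)=0$, we have $\theta(x_i)=r_ix_i$ for $i=1,2$. The equality $[\theta(x_1),x_2]=[x_1,\theta(x_2)]$ gives $r_1=r_2$; call this element $r$. For every $v$ the element $\theta(v)-rv$ commutes with $x_1$ and $x_2$, so it is zero.
\end{proof}

\subsection{Interpretation of the $R[t]$-module $\Lambda$}\label{se:module}

In this subsection $\Lambda=L(Y,R)$, and $a,b,c,d$ are distinct elements of $Y$, used as parameters. We make $\Lambda$ an $R[t]$-module by putting
\[
f\cdot v=f(\ad a)v .
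\]
The elements $t^i\cdot d$, $i\geq0$, are linearly independent. They span the part of $\Lambda$ that has degree one in $d$ and degree zero in all letters other than $a,d$. The same holds with $b$ or $c$ in place of $d$.

We want to define the action of $R[t]$ on the whole of $\Lambda$. The idea of representing polynomials by solutions of linear equations comes from \cite{KMEq}. Write $u\sim v$ if $u-v\in[a,\Lambda]$, and put $f^*(t)=f(-t)$. Since $[t\cdot u,v]+[u,t\cdot v]=[a,[u,v]]$, we have
\begin{equation}\label{eq:adjoint}
[f^*\cdot u,v]\sim[u,f\cdot v]\qquad(f\in R[t],\ u,v\in\Lambda).
\end{equation}
By Lemma \ref{le:prefix}, for $y\in Y\smallsetminus\{a\}$,
\begin{equation}\label{eq:cancel}
[y,v]\sim0\quad\Longrightarrow\quad v\in\langle a,y\rangle .
\end{equation}

\begin{lemma}\label{le:pair}
Let $y\in\{b,c\}$, $u\in\langle a,y\rangle$ and $z\in\langle a,d\rangle$. If $[u,d]\sim[y,z]$, then there is $f\in R[t]$ such that $z\in f\cdot d+Ra$ and $u\in f^*\cdot y+Ra$.
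\end{lemma}

\begin{proof}
Write $u=\sum u_k$ and $z=\sum z_k$, where $u_k$ has degree $k$ in $y$ and $z_k$ has degree $k$ in $d$. With respect to $(y,d)$, the element $[u_k,d]$ has degree $(k,1)$ and $[y,z_k]$ has degree $(1,k)$. The submodule $[a,\Lambda]$ is graded. So for $k\neq1$ we get $[u_k,d]\sim0$ and $[y,z_k]\sim0$. By \eqref{eq:cancel}, these $u_k$ and $z_k$ lie in $\langle a,y\rangle\cap\langle a,d\rangle=Ra$.

Now write $z_1=f\cdot d$ and $u_1=g^*\cdot y$. From $[u_1,d]\sim[y,z_1]$ and \eqref{eq:adjoint} we get $[y,(g-f)\cdot d]\sim0$. By \eqref{eq:cancel}, $(g-f)\cdot d\in\langle a,y\rangle$, and so $g=f$.
\end{proof}

Consider the condition
\begin{multline}\label{eq:Psi}
\Psi(z,v,v'):\quad z\in\langle a,d\rangle\ \wedge\\
\bigwedge_{y\in\{b,c\}}\exists u\,\bigl(u\in\langle a,y\rangle\wedge[u,d]\sim[y,z]\wedge[u,v]\sim[y,v']\bigr).
\end{multline}
By Corollary \ref{co:subalgebra}, it can be written as an existentially quantified system of equations with parameters $a,b,c,d$.

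\begin{prop}\label{pr:action}
The formula $\Psi(z,v,v')$ holds in $\Lambda$ if and only if there is $f\in R[t]$ such that
\[
z\in f\cdot d+Ra\qquad\text{and}\qquad v'\in f\cdot v+Ra .
\]
\end{prop}

\begin{proof}
A bracket with an element of $Ra$ lies in $[a,\Lambda]$. So if such an $f$ exists, then by \eqref{eq:adjoint} we may take $u=f^*\cdot y$ in \eqref{eq:Psi}.

Conversely, suppose that $\Psi(z,v,v')$ holds. By Lemma \ref{le:pair}, $z\in f\cdot d+Ra$ for some $f$, and this $f$ is determined by $z$. For each $y\in\{b,c\}$ the witness $u$ lies in $f^*\cdot y+Ra$. Therefore
\[
[y,v']\sim[u,v]\sim[y,f\cdot v].
\]
By \eqref{eq:cancel}, $v'-f\cdot v\in\langle a,b\rangle\cap\langle a,c\rangle=Ra$.
\end{proof}

In particular, $\Psi(z,d,z)$ defines the set $R[t]\cdot d+Ra$. If $z\in g\cdot d+Ra$, put
\[
F_z=1+tg .
\]
Every polynomial with constant term $1$ has this form, and $\deg F_z>0$ if and only if $[a,z]\neq0$. A bracket with $a$ removes the ambiguity in Proposition \ref{pr:action}: whenever $\Psi(z,v,v')$ holds, $F_z\cdot v=v+[a,v']$. In particular $F_z\cdot d=d+[a,z]$. It follows that the formula
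\[
\Div(z,w):\quad[a,z]\neq0\ \wedge\ \exists v\,\exists v'\,\bigl(\Psi(z,v,v')\wedge w=v+[a,v']\bigr)
\]
holds if and only if $F_z$ is defined, has positive degree, and $w\in F_z\cdot\Lambda$.

\subsection{Definability of finite sets}

We keep the notation of Section \ref{se:module} and put
\[
\tau_1(u)=[c,[b,u]],\qquad\tau_2(u)=[b,[c,u]].
\]
The next lemma says that $(\tau_1,\tau_2)$ embeds the additive group of $\Lambda$ into two copies of $\Lambda/f\cdot\Lambda$.

\begin{lemma}\label{le:injective}
Let $f\in R[t]$ have positive degree. If $\tau_1(u)$ and $\tau_2(u)$ belong to $f\cdot\Lambda$, then $u=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:prefix} to the equation $[c,[b,u]]=f(\ad a)v$. It gives $[b,u]\in\langle a,c\rangle$. Every word occurring in $[b,u]$ contains $b$, so $[b,u]=0$ and $u\in Rb$. By symmetry $u\in Rc$. Hence $u=0$.
\end{proof}

For $k\geq1$ let $\bar u=(u_1,\ldots,u_k)$ and $\bar w=(w_{ij})_{i\leq2,\,j\leq k}$. Define
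\begin{multline*}
\varphi_k(\bar u;z,\bar w):\quad\Psi(z,d,z)\ \wedge\\
\exists e\,\Bigl(\Div(e,d+[a,z])\wedge\bigwedge_{i,j}\Div\bigl(e,w_{ij}-\tau_i(u_j)\bigr)\Bigr).
\end{multline*}

\begin{prop}\label{pr:finite}
The formula $\varphi_k$, with parameters $a,b,c,d$, codes the finite subsets of $\Lambda^k$.
\end{prop}

\begin{proof}
Fix $z,\bar w$, and let $E$ be the set defined by $\varphi_k$. If $\Psi(z,d,z)$ fails, then $E$ is empty. Otherwise put $F=F_z$, so that $F\neq0$ and $d+[a,z]=F\cdot d$. Taking components in $R[t]\cdot d$, we see that $F\cdot d\in f\cdot\Lambda$ if and only if $f$ divides $F$ in $R[t]$. Thus $\bar u\in E$ if and only if $F$ has a divisor $f$ of positive degree and constant term $1$ such that
\begin{equation}\label{eq:congruence}
w_{ij}-\tau_i(u_j)\in f\cdot\Lambda\qquad\text{for all }i,j.
\end{equation}

We first show that $E$ is finite. Embed $\Lambda$ in $\Lambda_K=L(Y,K)$. If $\bar u\in E$, choose a monic irreducible factor $\pi\in K[t]$ of the corresponding $f$. Then $\pi$ divides $F$ in $K[t]$, and
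\begin{equation}\label{eq:congruenceK}
w_{ij}-\tau_i(u_j)\in\pi\cdot\Lambda_K\qquad\text{for all }i,j.
\end{equation}
By Lemma \ref{le:injective}, applied over $K$, at most one tuple $\bar u$ satisfies \eqref{eq:congruenceK} for a given $\pi$. Hence $|E|\leq\deg F$.

Now let $\bar u^{(1)},\ldots,\bar u^{(m)}\in\Lambda^k$ be arbitrary, with $m\geq0$. Put
\[
f_1=1+t,\qquad f_{s+1}=1+tf_1\cdots f_s .
\]
These polynomials have positive degrees and constant terms $1$. Any two of them generate the unit ideal of $R[t]$, because the later one is congruent to $1$ modulo the earlier one. By the Chinese remainder theorem for the $R[t]$-module $\Lambda$, there are $w_{ij}\in\Lambda$ such that
\[
w_{ij}-\tau_i\bigl(u^{(s)}_j\bigr)\in f_s\cdot\Lambda\qquad\text{for all }i,j\text{ and }s\leq m.
\]
Choose $z$ with $F_z=f_1\cdots f_m$. Each $\bar u^{(s)}$ satisfies \eqref{eq:congruence} with $f=f_s$, so it belongs to $E$. Conversely, let $\bar u\in E$ and choose $\pi$ as above. Then $\pi$ divides some $f_s$, so both $\bar u$ and $\bar u^{(s)}$ satisfy \eqref{eq:congruenceK}. Hence $\bar u=\bar u^{(s)}$, and $E=\{\bar u^{(1)},\ldots,\bar u^{(m)}\}$.
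\end{proof}

We now return to an arbitrary non-abelian free Lie algebra.

\begin{theorem}\label{th:rich}
There are formulas without parameters, independent of $X$ and $R$, that do the following in every algebra $L=L(X,R)$ with $|X|\geq2$.
\begin{enumerate}
\item[1)] For each $k\geq1$, one of them codes the finite subsets of $L^k$.
\item[2)] A code $\Sigma$ interprets $S(L)$ in $L$, with the first sort interpreted by $L$ itself.
\item[3)] A code $\Delta$ interprets $S(R)$ in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Put $\Lambda=L$ if $|X|\geq4$, and $\Lambda=L'$ if $|X|=n\leq3$. By Lemma \ref{le:commutant}, $\Lambda$ is a free Lie $R$-algebra of rank at least four. In both cases it is defined by the formula
\[
p_0=0\ \vee\ \exists v_1\exists v_2\exists v_3\ \bigl(v=[p_1,v_1]+[p_2,v_2]+[p_3,v_3]\bigr)
\]
with $p_1=x_1$ and $p_2=x_2$. Indeed, take $p_0=p_3=0$ in the first case, and $p_0=x_1$, $p_3=x_n$ in the second. The map $\iota(u)=([p_1,u],[p_2,u])$ is an injection of $L$ into $\Lambda^2$.

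Let $\chi_k(\bar u;z,\bar w,\bar p)$, where $\bar p=(p_0,p_1,p_2,p_3,a,b,c,d)$, say that $z$ and $\bar w$ lie in $\Lambda$ and that $\varphi_{2k}(\iota(u_1),\ldots,\iota(u_k);z,\bar w)$ holds with all quantifiers restricted to $\Lambda$. Choose $p_0,\ldots,p_3$ as above and take $a,b,c,d$ to be distinct members of a basis of $\Lambda$. By Proposition \ref{pr:finite} and the injectivity of $\iota$, the formula $\chi_k$ codes the finite subsets of $L^k$ for this value of $\bar p$. Now apply Lemma \ref{le:parameters}.

2) This follows from 1) and Lemma \ref{le:lists}, since $L$ is infinite.

3) Interpret $R$ by scalars, as in Lemma \ref{le:scalars}, and take the numbers from $\Sigma$. Represent a list of elements of $R$ by four lists of elements of $L$, of equal length, whose entries in each position form a scalar. Two representatives are equivalent if they have the same length and equivalent scalars in each position.
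\end{proof}

Statement 3) answers the question from \cite{KMLie}. By 2), every relation on $L$ that is definable in $S(L)$ is definable in $L$. For example, finitely generated subalgebras and finitely generated ideals of $L$ are definable, uniformly in their generating lists.

\begin{remark}
Some assumption on $R$ is necessary. Over a product of two non-zero rings, a free Lie algebra of rank at least two is a direct product of two infinite rings. By the Feferman--Vaught theorem, the subsets defined there by a fixed formula are unions of boundedly many rectangles. So no formula codes all finite subsets.
\end{remark}

\subsection{Regular bi-interpretability of $S(R)$ and $L$}\label{se:bi}

Let $\bar y=(y_1,\ldots,y_n)$ be a list of elements of $L$ with $n\geq2$, and let $\bar r=(r_1,\ldots,r_m)$ be a list of scalars. The relation
\[
\Ev(\bar y,\bar r,u):\qquad u=\sum_{i\leq m}r_ih_i(\bar y)
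\]
is definable in $S(L)$. Indeed, it says that there are lists $(v_1,\ldots,v_m)$ and $(s_0,\ldots,s_m)$ such that
\begin{gather*}
v_i=y_i\quad(i\leq n),\qquad v_i=[v_{\lambda(i)},v_{\rho(i)}]\quad(i>n),\\
s_0=0,\qquad s_i=s_{i-1}+r_iv_i,\qquad s_m=u,
\end{gather*}
with $\lambda,\rho$ as in \eqref{eq:recursion}. The number $n$ is the length of $\bar y$, so one formula serves for all $n$.

Let $\Basis(\bar y)$ say that $\bar y$ has length at least two and that for every $u$ there is exactly one reduced list of scalars $\bar r$, up to equivalence, with $\Ev(\bar y,\bar r,u)$. Let $\Deg(\bar y,u,l)$ say that $l$ is the largest length $|h_i|$ for which $r_i\neq0$ in this list, with $l=0$ if the list is empty. Through $\Sigma$, we regard all three as formulas of the language of rings.

\begin{theorem}\label{th:bases}
A list $\bar y$ satisfies $\Basis(\bar y)$ in $L$ if and only if it is a basis of $L$. In particular, if $L$ has finite rank, then the set of its bases and the set of its primitive elements are absolutely definable.
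\end{theorem}

\begin{proof}
The formula $\Ev(\bar y,\cdot,\cdot)$ describes, in terms of normal forms, the homomorphism $L(n,R)\to L$ that sends $x_i$ to $y_i$. The formula $\Basis(\bar y)$ says that this homomorphism is bijective. The primitive elements are, by definition, the entries of bases.
\end{proof}

\begin{theorem}\label{th:bi}
For every integral domain $R$ and every finite $n\geq2$, the ring $L=L(n,R)$ is regularly bi-interpretable with $S(R)$ by the codes $\Gamma_n$ and $\Delta$.
\end{theorem}

\begin{proof}
The elements of $\Gamma_n(\Delta(L))$ are the reduced lists of scalars of $L$. For every basis $\bar y$, the formula $\Ev(\bar y,\cdot,\cdot)$ defines an isomorphism $\Gamma_n(\Delta(L))\to L$. The bases form a non-empty absolutely definable subset of $L^n$ by Theorem \ref{th:bases}. This is condition 1) of Definition \ref{de:bi}.

For condition 2), put $M=\Gamma_n(S(R))$. We define the natural isomorphism $\Delta(M)\to S(R)$ in $S(R)$, one sort at a time and without parameters. A scalar of $M$ corresponds to $r\in R$ if it sends $h_1$ to $rh_1$, which is a condition on lists of coordinates. A number of $\Delta(M)$ is represented by a tuple of elements of $M$. It corresponds to $m\in\N$ if there is a sequence $\nu_0,\ldots,\nu_m$ of such tuples in which $\nu_0$ represents zero, each $\nu_{i+1}$ represents the successor of $\nu_i$, and $\nu_m$ represents the given number. Such sequences can be quantified over in $S(R)$. Finally, a list of $\Delta(M)$ corresponds to a list of $S(R)$ if their lengths and their entries correspond.
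\end{proof}

\section{Rings elementarily equivalent to a free Lie algebra}

We first compare free Lie algebras with one another. The answer is parallel to the one obtained for free associative algebras in \cite{KMAss}.

\begin{theorem}\label{th:equiv}
Let $R_1,R_2$ be integral domains and $|X_1|,|X_2|\geq2$. Then $L(X_1,R_1)\equiv L(X_2,R_2)$ if and only if both of the following hold:
\begin{enumerate}
\item[1)] $|X_1|=|X_2|$, or both $X_1$ and $X_2$ are infinite;
\item[2)] $R_1\equiv_wR_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the algebras are elementarily equivalent. The same code $\Delta$ interprets $S(R_1)$ in the first and $S(R_2)$ in the second, which gives 2). By Theorem \ref{th:bases}, for each $n$ one sentence says in both algebras that there is a basis of $n$ elements. This sentence holds in $L=L(X,R)$ exactly when $|X|=n$, since $L/L'$ is a free $R$-module of rank $|X|$. This gives 1).

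Conversely, assume 1) and 2). If both ranks equal $n\leq\omega$, then the algebras are $\Gamma_n(S(R_1))$ and $\Gamma_n(S(R_2))$, so they are elementarily equivalent. It remains to check that $L(X_0,R)$ is an elementary subring of $L(X,R)$ for any infinite $X_0\subseteq X$. Let $\bar u$ be a tuple in $L(X_0,R)$ and let $v\in L(X,R)$. Some permutation of $X$ fixes the letters occurring in $\bar u$ and sends those occurring in $v$ into $X_0$. The induced automorphism fixes $\bar u$ and moves $v$ into $L(X_0,R)$. So the Tarski--Vaught test applies.
\end{proof}

Condition 2) is stronger than $R_1\equiv R_2$. For example, a sentence of $S(R)$ says that every element of $R$ is a root of a non-zero polynomial with integer coefficients. So the free Lie algebras of rank two over $\overline{\mathbb Q}$ and over $\mathbb C$ are not elementarily equivalent, although the two fields are.

Now we describe all models. Let $n\geq2$ be finite, and let $\widetilde S\equiv S(R)$, with ring sort $\widetilde R$ and number sort $\widetilde\N$. We call $L(n,\widetilde S)=\Gamma_n(\widetilde S)$ the \emph{non-standard free Lie algebra} of rank $n$ over $\widetilde S$. Its elements are the formal sums
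\[
\sum_{i\leq m}r_ih_i,\qquad m\in\widetilde\N,
\]
where $(r_i)_{i\leq m}$ is a reduced list of $\widetilde S$. Addition is coordinatewise. The bracket is given by \eqref{eq:bracket}, with the constants $\gamma_{ij}^k$ and the sums computed in $\widetilde S$. The sums of standard length form a copy of $L(n,\widetilde R)$, which is the whole algebra exactly when $\widetilde\N=\N$.

\begin{theorem}\label{th:models}
Let $n\geq2$ be finite. A ring is elementarily equivalent to $L(n,R)$ if and only if it is isomorphic to $L(n,\widetilde S)$ for some $\widetilde S\equiv S(R)$. The ring determines $\widetilde S$ up to isomorphism.
\end{theorem}

\begin{proof}
Combine Theorems \ref{th:bi} and \ref{th:DM}.
\end{proof}

\section{Finitely generated models}

In this section we show that finite generation excludes the non-standard algebras, and that one sentence suffices for this. That finite generation can force an interpreted arithmetic to be standard is known from the work of Khelif and Nies on quasi-finite axiomatizability; see \cite{Nies,AKNS}. Here the algebras are generated over arbitrary commutative rings, so we argue directly with degrees.

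Let $\sigma$ be a sentence that says the following about a ring $B$.
\begin{enumerate}
\item[(a)] $B$ is a Lie ring, and some two of its elements have zero common centralizer. The maps given by the scalars of $B$ form an integral domain $R_B$ under addition and composition, with the identity map as its identity.
\item[(b)] The code $\Sigma$ defines a three-sorted structure with first sort $B$. Its number sort $N_B$ is the non-negative part of a discretely ordered commutative ring. Each list has a length in $N_B$, and has exactly one entry in each position from $1$ to its length and no others. Lists with the same length and entries are equal. There is a list of length $0$, and any element of $B$ can be appended to any list.
\item[(c)] There is a list $\bar y$ such that $\Basis(\bar y)$ holds and $\Deg(\bar y,\cdot,\cdot)$ is the graph of a function $\delta\colon B\to N_B$ with unbounded image. For all $u,v\in B$ and $r\in R_B$,
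\[
\delta(u+v)\leq\max\{\delta(u),\delta(v)\},\qquad\delta(ru)\leq\delta(u),\qquad\delta([u,v])\leq\delta(u)+\delta(v).
\]
\end{enumerate}
Every algebra $L(n,R)$ with $2\leq n<\omega$ satisfies $\sigma$, with $\delta$ the degree relative to a basis.

\begin{lemma}\label{le:standard}
If $B\models\sigma$ and $N_B=\N$, then $B$ is a free Lie $R_B$-algebra of finite rank at least two.
\end{lemma}

\begin{proof}
By (a), $B$ is a Lie algebra over $R_B$. By (b), the lists of $\Sigma(B)$ are exactly the finite sequences of elements of $B$, so $\Sigma(B)=S(B)$. Hence the formulas of Section \ref{se:bi} have their intended meaning. In particular, $\Basis(\bar y)$ says that the homomorphism $L(n,R_B)\to B$ determined by $\bar y$ is bijective, where $n\geq2$ is the length of $\bar y$.
\end{proof}

\begin{theorem}\label{th:sentence}
Let $B$ be a finitely generated Lie algebra over a commutative ring $C$ with identity. Then $B\models\sigma$ if and only if $B$ is isomorphic, as a ring, to a free Lie algebra of finite rank at least two over an integral domain.
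\end{theorem}

\begin{proof}
Suppose that $B\models\sigma$. Let $g_1,\ldots,g_m$ generate $B$ over $C$, and put $l=\max_i\delta(g_i)$. By (a) and the remark preceding Lemma \ref{le:scalars}, the elements of $C$ act on $B$ as elements of $R_B$. Every $u\in B$ is a $C$-linear combination of Lie monomials in the $g_i$. So (c) gives $\delta(u)\leq kl$ for some standard $k$ depending on $u$. If $N_B$ contained a non-standard element $\nu$, then $\nu l$ would bound the image of $\delta$, contrary to (c). Hence $N_B=\N$, and Lemma \ref{le:standard} applies. The converse was noted above.
\end{proof}

\begin{cor}\label{co:standard}
Let $n\geq2$ be finite and $B\equiv L(n,R)$. The following are equivalent:
\begin{enumerate}
\item[1)] $B\cong L(n,R_1)$ for some integral domain $R_1\equiv_wR$;
\item[2)] $B$ is a finitely generated algebra over some commutative ring;
\item[3)] $B$ is residually nilpotent.
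\end{enumerate}
\end{cor}

\begin{proof}
Clearly 1) implies 2) and 3). Since $B\models\sigma$, Theorems \ref{th:sentence} and \ref{th:equiv} show that 2) implies 1).

Assume 3). In $L(n,R)$ there is an element $p$ such that for every number $m$ there is a list $(u_0,\ldots,u_m)$ of non-zero elements with $u_{i+1}=[p,u_i]$; take $p=x_1$ and $u_0=x_2$. The same sentence holds in $B$. If $m\in N_B$ were non-standard, then $u_m=(\ad p)^ku_{m-k}$ for every standard $k$, so $u_m$ would lie in all terms of the lower central series. Therefore $N_B=\N$. Now 1) follows from Lemma \ref{le:standard} and Theorem \ref{th:equiv}.
\end{proof}

Recall that a finitely generated ring is \emph{quasi-finitely axiomatizable} if one sentence determines it up to isomorphism among all finitely generated rings.

\begin{cor}
Let $R$ be $\Z$ or a finite field, and let $n\geq2$ be finite. Then $L(n,R)$ is bi-interpretable with $\Z$, with parameters. It is quasi-finitely axiomatizable, prime and homogeneous.
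\end{cor}

\begin{proof}
The ring $R$ has a computable copy in $\N$. The isomorphism from this copy to $R$ is definable in $S(R)$: by recursion if $R=\Z$, and by naming the elements if $R$ is finite. It induces a definable bijection between the lists and a computable set of numbers. So $S(R)$ is bi-interpretable with $\N$, and hence with $\Z$. By Theorem \ref{th:bi}, so is $L(n,R)$. The ring $L(n,R)$ is finitely generated. A finitely generated structure in a finite language that is bi-interpretable with $\Z$ has the three stated properties; see \cite[Proposition 2.28]{AKNS} and \cite[Section 5.8]{DM}.
\end{proof}

\section{Undecidability}

We conclude with two consequences for decision problems. The first answers the questions of Baudisch \cite{Bau} and of Bokut' and Kukin \cite{BK} in the cases not covered by \cite{KMLie,KMEq}, such as rank two over a finite field.

\begin{cor}
Let $L$ be a non-abelian free Lie algebra over an integral domain $R$. The theories of $L$ and $S(R)$ are many-one reducible to each other. The theory of $L$ is undecidable and has the independence property.
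\end{cor}

\begin{proof}
By Theorem \ref{th:equiv} we may assume that the rank is $n\leq\omega$. The codes $\Delta$ and $\Gamma_n$ give the two reductions. Arithmetic is one of the sorts of $S(R)$, so it is interpretable in $L$.
\end{proof}

The second was proved in \cite{KMEq} for rank at least three over a field. The only additional observation is that one can pass to the commutant.

\begin{cor}
Let $L=L(X,R)$ with $|X|\geq2$. No algorithm decides whether a finite system of equations has a solution in $L$, even if the coefficients lie in the subring generated by a fixed set of at most four elements of $X$.
\end{cor}

\begin{proof}
If $|X|\geq4$, put $\Lambda=L$ and choose $a,b,c,d\in X$. Otherwise put $\Lambda=L'$ and let $a,b,c,d$ be the elements $(\ad x_1)^ix_2$, $1\leq i\leq4$. By Lemma \ref{le:commutant}, membership in $\Lambda$ is expressed by solvability of an equation.

Represent $f\in R[t]$ by any element of $f\cdot d+Ra$. The set of representatives is defined in $\Lambda$ by $\Psi(z,d,z)$. Two elements $z_1,z_2$ represent the same polynomial if and only if $[a,z_1-z_2]=0$. The sum is represented by $z_1+z_2$, and by Proposition \ref{pr:action} the element $z_3$ represents the product if and only if $\Psi(z_1,z_2,z_3)$ holds. The polynomials $1$ and $t$ are represented by $d$ and $[a,d]$.

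All these conditions are existentially quantified systems of equations. So a system of equations over $R[t]$ with coefficients in $\Z[t]$ translates effectively into a system over $L$ that is solvable if and only if the original one is. By Denef's theorems \cite{De1,De2}, solvability of such systems over $R[t]$ is undecidable for every integral domain $R$.
\end{proof}

\end{document}
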